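\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\A}{\mathbb A}
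\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bc}{\mathbf c}
\newcommand{\bmk}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title[Nonsplitting over finitely generated fields]
{Nonsplitting of central simple algebras is diophantine over every
finitely generated field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that over every finitely generated field the multiplication tables of the nonsplit central simple algebras of a given degree form a diophantine set. This extends a theorem of Hu from global fields to arbitrary transcendence degree, with no restriction on the characteristic or the degree. We first give one formula that defines nonsplitting in all global fields at once. We then show that specialization to suitable global residue fields can be certified by polynomial equations, and that these specializations detect all but finitely many Brauer classes of a given prime order. As applications, irreducibility of polynomials, non-isomorphism of central simple algebras, and failure to be a norm from a cyclic extension are diophantine over every finitely generated field.
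\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field. A subset of $K^r$ is \emph{diophantine over $K$} if it is a projection of the set of $K$-solutions of finitely many polynomial equations over $K$. A family of sets $W_a$ is \emph{uniformly diophantine} if the relation $x\in W_a$ is diophantine in $(a,x)$.

For $n\ge2$, let $\Cc_n(K)\subseteq K^{n^6}$ consist of the multiplication tables $\bc$ that make $K^{n^2}$ a central simple algebra $A_\bc$ whose identity is the first basis vector. Put
\[
 \Nc_n(K)=\{\bc\in\Cc_n(K):A_\bc\not\simeq M_n(K)\}.
\]
Although this set is described by the nonexistence of an isomorphism, Hu \cite[Theorem~1.3]{Hu} proved that it is diophantine when $K$ is a global field. We remove the restriction on the transcendence degree.

\begin{theorem}\label{thm:main}
Let $K$ be a field that is finitely generated over its prime field, and let $n\ge2$. Then $\Nc_n(K)$ is diophantine over $K$.
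\end{theorem}

Finite generation cannot be omitted: the conclusion fails for $\Q(t_1,t_2,\ldots)$ and for $\F_p(t_1,t_2,\ldots)$ (Proposition~\ref{prop:sharp}). The proof rests on a second strengthening of Hu's theorem, in which the formula no longer depends on the global field.

\begin{theorem}\label{thm:uniform}
For every $n\ge2$ there is a positive existential formula $\Phi_n(\bc;\bmk)$ with integer coefficients such that, for every global field $F$ and every marking $\bmk$ of $F$, the formula $\Phi_n(\,\cdot\,;\bmk)$ defines $\Nc_n(F)$.
\end{theorem}

A marking is a tuple of fixed length that singles out one finite place, together with some algebras ramified there (Definition~\ref{def:marking}). Every global field has one.

Hu's theorem follows work over global fields on nonsquares and nonpowers \cite{Poonen,CTVG}, irreducible polynomials \cite{Dittmann}, and nonnorms \cite{Morrison}. Recent preprints show that $\Z$ is diophantine in $\Q$ \cite{BB,ZQ} and in number fields \cite{NF}, and they treat a class of global function fields in the same spirit \cite{PV}. Over the global fields concerned, all listable sets are then diophantine. We do not use these results, and we know of no such description of the diophantine sets of a function field of characteristic zero. For function fields of curves over number fields, Daans and Dittmann \cite{DD} show that listable sets are existential-universal, and that complements of rings of $S$-integers are diophantine. Characteristic zero is the principal case of Theorem~\ref{thm:main}; to our knowledge it is new already for quaternion algebras over $\Q(t)$.

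Hu's argument uses the Hasse principle for the Brauer group and the equality of period and index. Both fail over general finitely generated fields, so we specialize $A_\bc$ to a global field. There are three steps.

First, the residue fields of the available points vary, which is why Theorem~\ref{thm:uniform} is needed. Its proof uses Dittmann's trace sets \cite{Dittmann}. It also uses Hu's idea of forcing a witness place by reciprocity and certifying that an auxiliary algebra splits there.

Second, specialization must itself be certified. In characteristic zero we use Pfister forms and the Hasse principles of Jannsen and Kerz--Saito. This follows the method for defining valuations in \cite{DP} and, existentially and for curves, in \cite{BDD}. In characteristic $p$ we use Frobenius splittings, so resolution of singularities is not needed even when $p=2$.

Third, some nonzero classes, such as those coming from Tate--Shafarevich groups, vanish at every closed point. Building on a theorem of Harari \cite{Harari} (compare also \cite{FSS}), we show that only finitely many classes of a given prime order escape our specializations. These are listed in the formula.

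Among the applications is an extension of Dittmann's theorem \cite{Dittmann}.

\begin{corollary}\label{cor:irreducible}
Let $K$ be a finitely generated field and $n\ge1$. The monic polynomials of degree $n$ without a root in $K$ form a diophantine subset of $K^n$, and so do the monic irreducible polynomials of degree $n$.
\end{corollary}

\section{Algebraic and diophantine preliminaries}

\subsection{Encoding algebras}
By a \emph{formula} we mean a positive existential formula with integer coefficients. Over fields it can be written, independently of the field, as an existentially quantified system of equations. The proofs of \cite[Lemmas~2.3--2.5]{Hu} give formulas, valid in every field, for the following: membership in $\Cc_n$; equality of Brauer classes of tensor products and opposites of algebras of fixed degrees; and the graphs of $\Trd$ and $\Nrd$. We use these without comment and identify algebras with their tables.

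\begin{lemma}\label{lem:reduction}
Let $\CO$ be a valuation ring of $K$ with residue field $F$. If $\bc\in\Cc_n(K)$ has entries in $\CO$ and its reduction lies in $\Nc_n(F)$, then $\bc\in\Nc_n(K)$.
\end{lemma}
\begin{proof}
A central simple algebra of degree $n$ is split exactly when it has a right ideal of dimension $n$. Such an ideal of $A_\bc$ meets $\CO^{n^2}$ in a direct summand of rank $n$, whose reduction is again such an ideal.
\end{proof}

\subsection{Brauer groups}
We use the following standard facts.
\begin{enumerate}
\item[(B1)] Over a global field, a Brauer class is determined by its local invariants, and a finitely supported family of local classes is global exactly when its invariants sum to zero. Period equals index. The nonzero reduced norms of an algebra are the nonzero elements that are positive at its ramified real places (Hasse--Schilling--Maass).
\item[(B2)] For a regular integral noetherian scheme $Y$, the group $\Br(Y)$ is the intersection, inside the Brauer group of the function field, of the groups $\Br(\CO_{Y,Z})$ for the prime divisors $Z$ \cite{Ces}.
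\item[(B3)] Let $Z\subset Y$ be a regular prime divisor and $\ell$ a prime invertible on $Y$. A class $\alpha\in\Br(Y\setminus Z)[\ell]$ has a residue $\partial\alpha\in H^1(Z,\Z/\ell)$, which vanishes exactly when $\alpha\in\Br(Y)$. Let $\gamma$ be a point of $Y$ with values in the integers of a local field, meeting $Z$ with multiplicity prime to $\ell$. If $\partial\alpha$ is nonzero at the closed point of $\gamma$, then $\alpha$ is nonzero at its generic point \cite[Section~3.7]{CTS}.
\item[(B4)] The evaluation of a Brauer class on the points of a smooth variety over a local field is locally constant \cite[Section~10.5]{CTS}.
\item[(B5)] In characteristic $p$, the rule $x\,dy/y\mapsto[x,y)$, where $[x,y)$ is the Artin--Schreier symbol algebra, defines a surjective homomorphism $\Omega^1_K\to\Br(K)[p]$. It kills exact forms and the forms $(x^p-x)\,dy/y$ \cite[Section~9.2]{GS}. Over $\kappa((u))$ with $\kappa$ finite, the class of $\omega$ is zero exactly when $\Tr_{\kappa/\F_p}\res\omega=0$ \cite[Chapter~XIV, \S5]{SerreLF}.
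\end{enumerate}

\subsection{Trace sets}
For a central simple algebra $A$ over any field, put
\[
 A^1=\{x\in A:\Nrd x=1\},\qquad S_A=\Trd(A^1),\qquad T_A=S_A-S_A.
\]
If $A$ is a division algebra over a nonarchimedean local field, then $A^1$ lies in the maximal order. Hence $S_A$ and $T_A$ consist of integral elements.

\begin{proposition}[Dittmann, Hu]\label{prop:traces}
Let $A$ have prime degree over a global field $F$. Then $T_A$ contains every $x\in F$ that is integral at the finite ramified places of $A$ and satisfies $|x|_w<1$ at the real ramified places $w$. In particular, if $A$ splits at all real places, then $T_A$ is the intersection of the valuation rings of its ramified places.
\end{proposition}

Without real ramification this is \cite[Proposition~2.9]{Dittmann}. The case of real ramification is deduced from \cite[Propositions~2.1 and~2.6]{Dittmann} in the proof of \cite[Lemma~3.4]{Hu}.

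\section{One formula for all global fields}

\begin{definition}\label{def:marking}
Fix $n\ge2$. A \emph{marking} of a global field $F$ is a tuple $\bmk=(g_1,g_2,g_3,(B_\ell)_\ell)$, where $\ell$ runs over the primes dividing $n$, such that:
\begin{enumerate}
\item $g_1,g_2,g_3\in F$, $g_1\ne0$, and exactly one finite place $\fP$ is a common zero of $g_1,g_2,g_3$;
\item $B_\ell\in\Cc_\ell(F)$ is ramified at $\fP$ and split at all real places.
\end{enumerate}
\end{definition}

Markings exist by weak approximation and (B1). The next lemma takes the place of Hu's symbol presentations and radical formula.

\begin{lemma}\label{lem:commutators}
Let $A$ have prime degree $\ell$ over a global field $F$, and let $v$ be a place of $F$.
\begin{enumerate}
\item If $A$ splits at $v$, then $S_A$ is unbounded at $v$.
\item If $v$ is finite and $A$ ramifies at $v$, then $v(\Nrd(xy-yx))\ge1$ for all $x,y\in A^1$, with equality for some $x,y\in A^1$.
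\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is dense in $A_v=A\otimes F_v$, every commutator in $A_v^\times$ is a limit of elements of $A^1$. The matrices $\operatorname{diag}(\lambda,\lambda^{-1},1,\ldots,1)$ are commutators, which gives (1). The inequality in (2) holds because the maximal order of $A_v$ has a commutative residue field.

For equality, let $q$ be the order of the residue field of $F_v$. Choose a root of unity $\zeta\in A_v$ of order $q^\ell-1$, and a uniformizer $\Pi$ of $A_v$ acting by conjugation as a generator $\sigma$ of the Galois group of $F_v(\zeta)/F_v$. The commutator $x=\sigma(\zeta)\zeta^{-1}$ has order $(q^\ell-1)/(q-1)>q-1$, so $x-\sigma(x)$ is a unit. For $y=x(1+\Pi)x^{-1}(1+\Pi)^{-1}$ we find
\[
 y\equiv1+\Bigl(\frac{x}{\sigma(x)}-1\Bigr)\Pi,\qquad
 xy-yx\equiv\frac{(x-\sigma(x))^2}{\sigma(x)}\,\Pi\pmod{\Pi^2}.
\]
Thus $v(\Nrd(xy-yx))=1$, and this persists when $x,y$ are approximated in $A^1$.
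\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\Phi_n(\bc;\bmk)$ say that $\bc\in\Cc_n$ and that, for some prime $\ell\mid n$ and some $1\le j\le n$, there are
\[
 R,C,C'\in\Cc_\ell,\qquad x,y\in R^1,\qquad z\in S_C,\qquad z'\in S_{C'}
\]
satisfying the following conditions, where $B=B_\ell$:
\begin{enumerate}
\item[(a)] $[C]=[R]+j[A_\bc]$ and $[C']=[R]-[B]$;
\item[(b)] $1\in g_1z'T_B+g_1T_B+g_2T_B+g_3T_B$;
\item[(c)] $g_i\in\Nrd(xy-yx)\,(T_R+zT_R)$ for $i=1,2,3$;
\item[(d)] $-1\in\Nrd(R)\Nrd(C)$.
\end{enumerate}

Suppose that these conditions hold in a marked global field. By (b), $z'$ has a pole at $\fP$. Hence $C'$ splits at $\fP$, and $R$ ramifies there. By reciprocity, $R$ also ramifies at some place $w\ne\fP$.

If $w$ is finite, then $w(g_i)\le0$ for some $i$, so (c) and Lemma~\ref{lem:commutators}(2) force $w(z)<0$. If $w$ is real, then (d) shows that $C$ has a reduced norm that is negative at $w$. In both cases $C$ splits at $w$. Therefore $[C]\ne[R]$, and $A_\bc$ is nonsplit.

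Conversely, let $A_\bc$ be nonsplit. Some multiple of its class has prime order $\ell\mid n$, and this multiple ramifies at a place $w\ne\fP$. Let $R$ have degree $\ell$ and be ramified exactly at $\fP$ and $w$, with
\[
 \inv_\fP R=\inv_\fP B=-\inv_wR.
\]
This is also possible for real $w$, since then $\ell=2$. Choose $1\le j\le n$ so that $j[A_\bc]$ has order $\ell$ and invariant $-\inv_wR$ at $w$. By (B1) there are $C,C'$ of degree $\ell$ satisfying (a). Then $C$ splits at $w$ and $C'$ splits at $\fP$.

By Lemma~\ref{lem:commutators}(1), choose $z'\in S_{C'}$ such that $g_1z'$ has a pole at $\fP$. At every other ramified place of $B$, some $g_i$ has valuation at most zero. Since $T_B$ is the semilocal ring of the ramified places of $B$, condition (b) holds.

Choose $x,y\in R^1$ such that $\delta=\Nrd(xy-yx)$ is a uniformizer at $\fP$. The elements $h_i=g_i/\delta$ are integral at $\fP$. Choose $z\in S_C$ with $|z|_w>\max_i|h_i|_w$. If $t_i\in F$ is close to $h_i/z$ at $w$ and close to $0$ at $\fP$, then $t_i$ and $h_i-zt_i$ lie in $T_R$ by Proposition~\ref{prop:traces}. This gives (c).

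Finally, choose $\lambda\in F^\times$ negative at all real places other than $w$, and positive at $w$ if $w$ is real. By (B1), $\lambda\in\Nrd(R)$ and $-1/\lambda\in\Nrd(C)$, which gives (d).
\end{proof}

\section{A specialization principle}\label{sec:specialization}
In this section and the next two, $n$ is fixed and $K$ is a finitely generated field that is neither finite nor global. A \emph{ground field} is a global subfield $k$, algebraically closed in $K$, such that $K/k$ is separable. In characteristic zero there is exactly one. In characteristic $p$, every $s\in K\setminus K^p$ gives one, namely the algebraic closure $k_s$ of $\F_p(s)$ in $K$.

\subsection{Marked residue fields}
For each ground field $k$ we fix the following data. Let $\bt=(t_1,\ldots,t_d)$ be a separating transcendence basis of $K/k$, so that $d\ge1$. Write $K=k(\bt,\theta)$, where the minimal polynomial $f(\bt,T)$ of $\theta$ lies in $k[\bt][T]$, and let $\Delta\in k[\bt]$ be its discriminant. Put
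\[
 \Gamma=k[\bt,\theta],\qquad U=\Spec k[\bt,\Delta^{-1}],\qquad
 X=\Spec\Gamma[\Delta^{-1}].
\]
Then $X\to U$ is finite \'etale.

Fix $a^0\in U(k)$. By Chebotarev's theorem there is a finite place $\fp$ of $k$ at which $a^0$ and the coefficients of $f$ are integral, $\Delta(a^0)$ is a unit, and $f(a^0,\rho)\equiv0\pmod\fp$ for some $\rho\in k$. Choose a second finite place $\mathfrak q$ and put $\Sigma=\{\fp,\mathfrak q\}$. In characteristic zero, take both places nondyadic. Choose $g_1,g_2\in k^\times$ whose only common zero is $\fp$. For each prime $\ell\mid n$, choose $B_\ell\in\Cc_\ell(k)$ ramified exactly at $\Sigma$.

Call $a\in k^d$ \emph{admissible} if $a\equiv a^0\pmod\fp$. Then $a\in U(k)$, and by Hensel's lemma $f(a,T)$ has a unique root $\theta_a\in k_\fp$ congruent to $\rho$. It defines a closed point $P_a\in X$ over $a$, with residue field $F_a=k(\theta_a)\subset k_\fp$.

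The tuple
\[
 \bmk=(g_1,g_2,\theta-\rho,(B_\ell)_\ell)
\]
has entries in $\Gamma$, and its value $\bmk_a$ at $P_a$ is a marking of $F_a$. Indeed, $f(a,T)$ is separable modulo $\fp$. So the only place of $F_a$ over $\fp$ at which $\theta_a-\rho$ vanishes is the one induced by $F_a\subset k_\fp$, and each $B_\ell$ remains ramified at this place.

Put $\tau_i=t_i-a_i$. The completed local ring of $X$ at $P_a$ is $F_a[[\tau_1,\ldots,\tau_d]]$, so
\begin{equation}\label{eq:embedding}
 K\subset F_a((\tau_1))\cdots((\tau_d))\subset k_\fp((\tau_1))\cdots((\tau_d)).
\end{equation}
The usual valuation of rank $d$ on iterated Laurent series induces a valuation ring $\CO_a$ of $K$. It dominates $\CO_{X,P_a}$ and has residue field $F_a$.

The following proposition is proved in Section~\ref{sec:certificates}.

\begin{proposition}\label{prop:inputs}
\leavevmode
\begin{enumerate}
\item There is a subset $D\subseteq k$, diophantine over $K$, that is dense in $\prod_{v\in S}k_v$ for every finite set $S$ of finite places.
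\item There is a uniformly diophantine family $(W_a)_{a\in K^d}$ of subsets of $K$ such that $\Gamma\subseteq W_a\subseteq\CO_a$ for every admissible $a$.
\end{enumerate}
\end{proposition}

\subsection{Transfer of formulas}
\begin{lemma}\label{lem:points}
There is a set $\CA$ of admissible points, diophantine over $K$, with the following property. Let $V'\to U'$ be a connected finite \'etale cover of a dense open subset of $U$. Let $v\notin\Sigma$ be a finite place and $\Omega\subseteq k_v^d$ a nonempty open set. Then some $a\in\CA\cap\Omega\cap U'(k)$ has connected fibre in $V'$.
\end{lemma}
\begin{proof}
Let $B$ be one of the $B_\ell$, and put
\[
 \CA=\{a\in D^d:a_i-a_i^0\in g_1T_{B\otimes_kK}\text{ for all }i\}.
\]
There is a $k$-embedding $K\to k_\fp$: send $\bt$ to an algebraically independent tuple congruent to $a^0$, and use Hensel's lemma for $\theta$. As $B\otimes k_\fp$ is a division algebra, all points of $\CA$ are admissible. By Proposition~\ref{prop:traces}, $\CA$ contains every point of $D^d$ close to $a^0$ at both places of $\Sigma$.

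The rest is a standard argument; compare \cite{Ekedahl}. We may assume that $V'\to U'$ is Galois, with group $G$. Hilbert's irreducibility theorem gives $a^1\in U'(k)$ with connected fibre. By Chebotarev's theorem there is a finite set $S$ of places, disjoint from $\Sigma\cup\{v\}$, at which the cover and $a^1$ have good reduction and whose Frobenius elements exhaust the conjugacy classes of $G$. If $a$ is close to $a^1$ at $S$, then $a\in U'(k)$ and its decomposition group meets every conjugacy class, so it equals $G$. By density, some $a\in D^d$ satisfies the conditions at $\Sigma$, $v$ and $S$ simultaneously.
\end{proof}

\begin{proposition}[Specialization principle]\label{prop:transfer}
For every formula $\Theta(\bx;\bmk)$ there is a diophantine set $\Theta^*$ of tuples over $K$ with the following properties.
\begin{enumerate}
\item If $\bx\in\Theta^*$, then for some $a\in\CA$ the entries of $\bx$ lie in $\CO_a$ and their reduction satisfies $\Theta(\bar\bx;\bmk_a)$ in $F_a$.
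\item Let $a\in\CA$ have connected fibre in $X$. If $\bx$ is regular at $P_a$ and $\Theta(\bx(P_a);\bmk_a)$ holds in $F_a$, then $\bx\in\Theta^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Theta$ as $\exists\by\,\bigwedge_iG_i(\bx,\bmk,\by)=0$, and put $I_a=\sum_i\tau_iW_a$. Let $\Theta^*$ consist of those $\bx$ for which there are $a\in\CA$, $e\in1+I_a$ and $\by$ such that
\[
 e\bx\text{ and }\by\text{ have entries in }W_a,\qquad
 G_i(e\bx,\bmk,\by)\in I_a\text{ for all }i.
\]
This set is diophantine. Property (1) holds because $I_a$ lies in the maximal ideal of $\CO_a$.

In the situation of (2), the ideal of $P_a$ in $\Gamma$ is $\mathfrak n=\sum_i\tau_i\Gamma\subseteq I_a$, and $\Gamma/\mathfrak n=F_a$. The entries of $\bx$ have a common denominator $e\in1+\mathfrak n$. Take for $\by$ a lift to $\Gamma$ of a solution over $F_a$.
\end{proof}

\section{Certificates for constants and integrality}\label{sec:certificates}

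\subsection{Characteristic zero}
The use of elliptic curves to produce constants goes back to Denef \cite{Denef}; for $p$-adic density see \cite{KR}.

\begin{proof}[Proof of Proposition~\ref{prop:inputs}(1) in characteristic zero]
Choose a prime $r$ such that the Albanese variety of a smooth projective model of $K/k$ has good reduction at all places over $r$. The elliptic curve
\[
 E:\ y^2+xy=x^3+r^2
\]
has $j$-invariant $-1/(r^2+432r^4)$, which is not integral at $r$. So $E$ is not geometrically a quotient of that Albanese variety, and $E(K)=E(k)$.

The point $P=(0,r)$ has infinite order, because $2P=(-\frac14,\frac18-r)$ is neither integral nor of order two \cite[VIII.7.1]{Silverman}. Put $z=-x/y$, and let $D_0\subseteq k$ be the diophantine set of all defined quotients $z(P')/z(P'')$ with $P',P''\in E(K)$. For every prime $p$, the points $N!P$ tend to the origin in $E(\Q_p)$. Hence, for nonzero integers $i,j$, the formal group law gives
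\[
 z(iN!P)/z(jN!P)\longrightarrow i/j\quad\text{in every }\Q_p.
\]
Let $(\omega_i)$ be a $\Q$-basis of $k$ and put $D=\sum_i\omega_iD_0$. The closure of $D$ in $\prod_{v\in S}k_v$ contains $k$, so it is the whole product.
\end{proof}

Write $H^i(L)=H^i(L,\Z/2)$. A Pfister form is isotropic exactly when its symbol vanishes \cite[Fact~3.1]{DP}. We also use the following three theorems; the first two are quoted as in \cite[Section~2]{DP}.
\begin{enumerate}
\item[(J)] Let $L$ be finitely generated of transcendence degree $d$ over a number field $k'$ that is algebraically closed in $L$. A nonzero class in $H^{d+2}(L)$ stays nonzero over the compositum of $L$ with the algebraic closure of $k'$ in some completion of $k'$ \cite{Jannsen}.
\item[(KS)] Let $\mathfrak o$ be the henselized valuation ring of a number field at a nondyadic finite place. Let $\mathcal Y$ be integral, regular, proper and flat over $\mathfrak o$, of dimension $d+1$, with function field $M$. A nonzero class in $H^{d+2}(M)$ has nonzero residue at some point of $\mathcal Y$ of codimension one \cite[Theorem~8.1]{KS}.
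\item[(G)] Every finitely generated extension of the fraction field of $\mathfrak o$ has a finite extension of odd degree with such a model $\mathcal Y$ \cite[Expos\'e~X, Theorem~2.4]{ILO}.
\end{enumerate}

Fix $u,u'\in k^\times$ such that the quaternion algebra $(u,u')$ ramifies exactly at $\Sigma$.

\begin{lemma}\label{lem:hasse}
Let $L/k$ be finitely generated of transcendence degree $d$. A nonzero symbol $\xi=(u,u',\sigma_1,\ldots,\sigma_d)\in H^{d+2}(L)$ stays nonzero over some henselian valued extension field of $L$ whose valuation induces on $k$ a place in $\Sigma$.
\end{lemma}
\begin{proof}
Apply (J) with $k'$ the algebraic closure of $k$ in $L$. The algebra $(u,u')$ does not split at the place obtained, so this place lies over $\Sigma$. Let $k^h$ be the henselization of $k'$ there.

It suffices to prove the following by induction on $d$. If $M/k^h$ is finitely generated of transcendence degree $d$, then every nonzero $\xi\in H^{d+2}(M)$ stays nonzero over a henselian extension of $M$ whose valuation extends that of $k^h$.

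For $d=0$, take $M$ itself. Let $d>0$. Restriction to an extension of odd degree is injective. So by (G) and (KS) we may assume that $\xi$ has nonzero residue at a point $x$ of codimension one on a regular model of $M$. If $x$ lies in the special fibre, take the completion of $M$ at $x$.

Otherwise $\kappa(x)$ has transcendence degree $d-1$ over $k^h$, and the completion is $k^h$-isomorphic to $\kappa(x)((\pi))$. By induction the residue stays nonzero over a suitable henselian extension $M'$ of $\kappa(x)$. Take $M'((\pi))$ with the composite valuation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inputs}(2) in characteristic zero]
Put $\sigma_i=\tau_i(1+\tau_i)$, and let $b_a$ be the polar form of the Pfister form
\[
 \phi_a=\langle1,-u\rangle\otimes\langle1,-u'\rangle\otimes
 \langle1,-\sigma_1\rangle\otimes\cdots\otimes\langle1,-\sigma_d\rangle.
\]
Let $W_a'$ consist of those $x\in K$ for which there are $\varepsilon\in D\setminus\{0\}$ and vectors $\eta,\eta'$ over $K$, not both zero, such that
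\begin{equation}\label{eq:pfister}
 \phi_a(\eta)+h\,\phi_a(\eta')=0,\qquad b_a(\eta,\eta')=0,\qquad
 \text{where }h=u+\varepsilon^2x^2.
\end{equation}
This family is uniformly diophantine. We show that $k[\bt]\subseteq W_a'\subseteq\CO_a$ for admissible $a$. Then $W_a=\sum_{i<\deg_Tf}\theta^iW_a'$ has the required properties.

Over the last field in \eqref{eq:embedding}, each $1+\tau_i$ is a square, so $\phi_a$ is anisotropic by Springer's theorem. If $x\notin\CO_a$, then $h=\varepsilon^2x^2(1+u/(\varepsilon x)^2)$ is a nonzero square in that field, because $u,\varepsilon\in k^\times$. A solution of \eqref{eq:pfister} would give zeros $\eta\pm\sqrt h\,\eta'$ of $\phi_a$, at least one of them nontrivial. Thus $W_a'\subseteq\CO_a$.

Now let $x\in k[\bt]=k[\tau_1,\ldots,\tau_d]$. Choose $\varepsilon\in D\setminus\{0\}$ such that all coefficients of $\varepsilon^2x^2/u$, as a polynomial in the $\tau_i$, have positive valuation at both places of $\Sigma$. We claim that $\phi_a$ is isotropic over $L=k(\bt)(\sqrt h)$.

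If not, Lemma~\ref{lem:hasse} gives a henselian field $(L^*,w)$ containing $L$, with $w$ over a place in $\Sigma$, over which $\phi_a$ is anisotropic. No $\sigma_i=\tau_i^2(1+1/\tau_i)$ is a square in $L^*$, so $w(\tau_i)\ge0$ for all $i$. But then $w(h/u-1)>0$, and $u$ is a square in $L^*$. This is a contradiction.

Write an isotropic vector over $L$ as $\eta+\sqrt h\,\eta'$ with $\eta,\eta'$ over $k(\bt)$, taking $\eta'=0$ if $L=k(\bt)$. This solves \eqref{eq:pfister}.
\end{proof}

\subsection{Positive characteristic}
Eisentr\"ager and Shlapentokh \cite{ES} proved that $\{(x,x^{p^r}):x\in K,\ r\ge0\}$ is diophantine in every function field $K$ of characteristic $p$. We combine this with Frobenius splittings of the kind appearing in Fedder's criterion \cite{Fedder}. The argument needs at least two variables; for one variable see \cite{PV}.

\begin{lemma}\label{lem:frobenius}
Let $t_0,\ldots,t_d$, with $d\ge1$, be a separating transcendence basis of $K/\F_p$. Then the integral closure $\CR$ of $\F_p[t_0,\ldots,t_d]$ in $K$ is diophantine over $K$.
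\end{lemma}
\begin{proof}
Each $x\in K$ is uniquely a sum $\sum_It^I\Lambda_I(x)^p$, where $I$ runs over $\{0,\ldots,p-1\}^{d+1}$. The maps $\Lambda_I$ and $\partial_j=\partial/\partial t_j$ therefore have diophantine graphs. Put $\Lambda=\Lambda_{(p-1,\ldots,p-1)}$, and note that $\Lambda_I(y^px)=y\Lambda_I(x)$.

Since $\CR$ is finite over $\CR^p$, the elements of all the sets $\Lambda_I(\CR)$ have a common denominator. Hence there is an integer $c\ge1$ such that, for the valuation $v$ of any height-one prime of $\CR$ and any $x\in K$,
\[
 v(\Lambda_Ix)\ge v(x)/p-c,\qquad\text{and so}\qquad v(\partial_jx)\ge v(x)-pc.
\]
Put $M=2c+1$ and consider the equations
\begin{equation}\label{eq:frobenius}
 z=y+\Lambda(bz),\qquad x^{pM}=\partial_jz.
\end{equation}
Suppose that $b,y\in\CR$. If $v(z)<0$, the first equation gives $v(z)\ge v(z)/p-c$, so in all cases $v(z)\ge-2c$. The second then gives $pMv(x)\ge-2pc$, so $v(x)>-1$. Thus $x\in\CR$.

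Let $\mathcal B$ be the diophantine set of the polynomials
\[
 \prod_{j=0}^d(t_j^{q_j}-t_j)^{p-1}\qquad\text{and}\qquad
 \bigl((t_i^{q_i}-t_0)t_1\cdots t_d\bigr)^{p-1}\quad(1\le i\le d),
\]
where the $q_j$ are powers of $p$. Put $\CR_{-1}=\{0\}$. Let $\CR_i$ consist of those $x$ for which \eqref{eq:frobenius} holds with some $j$, $z\in K$, $b\in\mathcal B$ and $y\in\CR_{i-1}$. Each $\CR_i$ is diophantine and contained in $\CR$. We show by induction that $\F_p[t_0,\ldots,t_i]\subseteq\CR_i$. This suffices, since $\CR$ is a finite module over $\F_p[t_0,\ldots,t_d]$.

Let $x\in\F_p[t_0,\ldots,t_i]$. Put $j=\max(i,1)$ and $g=t_jx^{pM}$, and choose $q=p^N>\deg g$ with $N\ge1$. Define an ideal $J$ of $\F_p[t_0,\ldots,t_d]$ and an element $b\in\mathcal B$ by
\[
 \begin{array}{lll}
 J=(t_0^q-t_0,\ldots,t_d^q-t_d),& b=\prod_l(t_l^q-t_l)^{p-1},&\text{if }i=0;\\[2pt]
 J=(t_i^q-t_0),& b=\bigl((t_i^q-t_0)t_1\cdots t_d\bigr)^{p-1},&\text{if }i\ge1.
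 \end{array}
\]
Call a polynomial \emph{reduced} if it has degree less than $q$ in every variable when $i=0$, or in $t_i$ when $i\ge1$. Each class modulo $J$ has exactly one reduced representative.

The identity $(\alpha-\beta)^{p-1}=\sum_{r<p}\alpha^r\beta^{p-1-r}$ gives $\Lambda(b)=1$. Also $\Lambda(bJ)\subseteq J$, because $b$ is divisible by the $(p-1)$th power of each generator of $J$. If $z$ is reduced, the relevant degrees of $bz$ are at most $pq+p-2$, so $\Lambda(bz)$ is reduced. Let $z_r$ be the reduced representative of $g^{p^r}$. It follows that
\[
 \Lambda(bz_r)=z_{r-1}\quad(r\ge1),\qquad z_0=g.
\]

If $i=0$, then $z_N=z_0$, so $z=z_0+\cdots+z_{N-1}$ satisfies $z=\Lambda(bz)$.

If $i\ge1$, then $\Lambda(bz_0)=x^M\Lambda(bt_i)=0$, since all exponents of $t_i$ in $bt_i$ are divisible by $p$. Hence $z=z_0+\cdots+z_N$ satisfies $z=z_N+\Lambda(bz)$. Here $z_N=g(t_0^q,\ldots,t_{i-1}^q,t_0)$ lies in $\CR_{i-1}$ by induction.

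In both cases, all exponents of $t_j$ in the summands of $z$ other than $z_0$ are divisible by $p$. So $\partial_jz=x^{pM}$, and $x\in\CR_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inputs} in characteristic $p$]
Let $s$ be a separating element of $k/\F_p$. Apply Lemma~\ref{lem:frobenius} to the $2^d$ bases $(s,t_1^{e_1},\ldots,t_d^{e_d})$ with $e_i=\pm1$. Every valuation ring of $K$ containing $s$ contains one of the resulting rings. Their intersection is therefore the integral closure of $\F_p[s]$ in $K$. Its fraction field $k$ is thus diophantine, and we take $D=k$.

Let $\CR$ be the ring with all $e_i=1$. For every $a$, take $W_a=\{\beta x:\beta\in k,\ x\in\CR\}$. This is the integral closure of $k[\bt]$ in $K$, so it lies between $\Gamma$ and $\CO_a$.
\end{proof}

\section{Detecting Brauer classes by specialization}

\begin{definition}
A class $\alpha\in\Br(K)$ is \emph{visible} over a ground field $k$ if there are a smooth $k$-variety $V$ with function field $K$ and $\alpha\in\Br(V)$, a finite place $v\notin\Sigma$, and a point $M\in V(k_v)$ with $\alpha(M)\ne0$.
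\end{definition}

Nonempty open subsets of $V(k_v)$ are Zariski dense. By (B4), we may therefore replace $V$ by any dense open subset.

\begin{proposition}\label{prop:detection}
For each prime $\ell$ there are finitely many ground fields such that all but finitely many classes in $\Br(K)[\ell]$ are visible over at least one of them.
\end{proposition}

\subsection{Characteristic zero}
\begin{proof}[Proof of Proposition~\ref{prop:detection} in characteristic zero]
Spread $X$ out to a smooth scheme $\CX$ with geometrically integral fibres over a ring of $S$-integers of $k$, where $S$ contains $\Sigma$ and the places over $\ell$. Let $\F_v$ be the residue field at $v$ and $q_v$ its order. We claim that, after enlarging $S$, every nontrivial $\Z/\ell$-torsor over a closed fibre $\CX_v$ is nontrivial at some $\F_v$-point.

There are only finitely many $\Z/\ell$-torsors over $X_{\bar k}$. By Deligne's generic base change theorem \cite[Th.~finitude, 1.9]{SGA}, for almost all $v$ their specializations give all the torsors over the geometric fibre at $v$. The total spaces of these torsors thus lie in finitely many families, and so have bounded Betti numbers with compact support.

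The trace formula and the weight bounds of \cite{WeilII} now give Lang--Weil estimates that are uniform in $v$. The fibre $\CX_v$ has $q_v^d+O(q_v^{d-1/2})$ rational points. A nontrivial torsor over it is irreducible, so it has at most $q_v^d+O(q_v^{d-1/2})$ rational points. If it were trivial at all $\F_v$-points, it would have $\ell\,|\CX_v(\F_v)|$ of them. This is impossible for large $q_v$, which proves the claim.

Let $\alpha\in\Br(K)[\ell]$ be a class that is not visible. Harari's theorem \cite[Th\'eor\`eme~2.1.1]{Harari} states that a class ramified along a divisor of a smooth model takes a nonzero value at a $k_v$-point for infinitely many $v$; see also \cite[Section~13.4]{CTS}. Hence $\alpha\in\Br(X)$.

Suppose that the residue of $\alpha$ along some $\CX_v$ were nonzero. By the claim it would be nonzero at an $\F_v$-point. Lifting this point by Hensel's lemma would make $\alpha$ visible, by (B3). So $\alpha\in\Br(\CX)[\ell]$ by (B2).

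The group $\Br(\CX)[\ell]$ is a quotient of $H^2(\CX,\mu_\ell)$. The latter is finite by the Leray spectral sequence: the direct images of $\mu_\ell$ are constructible \cite[Th.~finitude, 1.1]{SGA}, and constructible sheaves on a ring of $S$-integers have finite cohomology \cite[II.3]{Milne}.
\end{proof}

\subsection{Positive characteristic}
Here $K$ has transcendence degree $d+1\ge2$ over $\F_p$, and a \emph{model} is an integral $\F_p$-variety with function field $K$. The wild part of the next proof is an explicit use of Kato's refined Swan conductor \cite{Kato}; compare \cite{BN} in mixed characteristic.

\begin{lemma}\label{lem:arcs}
Let $Z$ be a prime divisor on a smooth model $Y$, and let $s\in\CO_{Y,Z}$ have a residue that is not a $p$th power in $\kappa(Z)$. Then every $\alpha\in\Br(K)[\ell]$ outside $\Br(\CO_{Y,Z})$ is visible over $k_s$.
\end{lemma}
\begin{proof}
Note that $s\notin K^p$. Choose a uniformizer $y_0$ of $\CO_{Y,Z}$, and units $y_1=s,y_2,\ldots,y_d$ whose residues form a separating transcendence basis of $\kappa(Z)/\F_p$. We freely shrink $Y$ around the generic point of $Z$. So we may assume that $(y_0,\ldots,y_d):Y\to\A^1\times\Gm^d$ is \'etale, that $Z=\{y_0=0\}$, and that $\alpha\in\Br(Y\setminus Z)$.

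Call a closed point $z\in Z$ \emph{good} if $\kappa(z)=\F_p(s(z))$ and the place of $\F_p(s)$ defined by $s(z)$ does not lie under $\Sigma$. Only $O(p^{r(d-1/2)})$ points of $Z(\F_{p^r})$ have their $s$-coordinate in a proper subfield. So the good points have Dirichlet density one. In particular they are Zariski dense, and by Chebotarev's theorem \cite{SerreZ} every nontrivial $\Z/\ell$-torsor over $Z$ is nontrivial at a good point.

Let $z$ be good and put $\kappa=\kappa(z)$. An arc $\gamma:\Spec\kappa[[u]]\to Y$ through $z$ is specified by arbitrary series $y_i(u)$ with constant terms $y_i(z)$. Suppose that $y_0(u)\ne0$ and that $y_1(u)-y_1(z)$ has order one. Then $s\mapsto y_1(u)$ identifies $\kappa((u))$ with a completion of $\F_p(s)$. The generic fibre of $s:Y\setminus Z\to\A^1$ is a smooth $k_s$-variety, and $\gamma$ gives a point on it over the completion of $k_s$ at a place outside $\Sigma$.

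It therefore suffices to find such an arc with $\gamma^*\alpha\ne0$. We start from the arcs
\begin{equation}\label{eq:arcs}
 y_0=u^e,\qquad y_i=y_i(z)(1+b_iu)\quad(1\le i\le d),
\end{equation}
where $e=\ell+1$, $b_i\in\kappa$ and $b_1\ne0$. If $\ell\ne p$, choose a good point at which the residue of $\alpha$ is nonzero, and apply (B3).

Let $\ell=p$. Put $\lambda_i=dy_i/y_i$ and $\vartheta_i=y_i\,\partial/\partial y_i$. Let $\nu$ be the valuation of $Z$. Extend it to forms by taking the minimum over the coefficients in the bases $\lambda_i$ and $\lambda_i\wedge\lambda_j$. By (B5), represent $\alpha$ by a form $\omega=\sum_{i=0}^df_i\lambda_i$, chosen so that $m=\max(0,-\nu(\omega))$ is minimal. For the representative in use we always shrink $Y$ so that the $y_0^mf_i$ are regular. Then $\alpha=\sum_i[f_i,y_i)$ on $Y\setminus Z$, and we need an arc with $\Tr_{\kappa/\F_p}\res\gamma^*\omega\ne0$.

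\emph{The case $m=0$.} Suppose that $f_0=g^p-g+y_0h$ with $g,h\in\CO_{Y,Z}$. Then $[f_0,y_0)=[h(1+y_0),1+y_0)$, so $\alpha\in\Br(\CO_{Y,Z})$, contrary to assumption. Hence $f_0$ defines a nontrivial Artin--Schreier torsor over $Z$, and $\Tr_{\kappa/\F_p}f_0(z)\ne0$ at some good point. The arcs \eqref{eq:arcs} have $\res\gamma^*\omega=f_0(z)$, as required.

\emph{The case $m>0$.} We first arrange that $\nu(d\omega)=-m$. Write
\[
 \omega=\sum_I\omega_I,\qquad \omega_I=y^I\sum_ih_{I,i}^p\lambda_i,\qquad
 I\in\{0,\ldots,p-1\}^{d+1}.
\]
By the choice of the $y_i$, the valuation of a sum $\sum_Iy^Ih_I^p$ is the least valuation of its terms. So $\nu(\omega_I)\ge-m$ for all $I$. Replace $\omega_0$ by the equivalent form $\omega''=\sum_ih_{0,i}\lambda_i$, which has $\nu(d\omega'')\ge\nu(\omega'')\ge-m/p$.

For $I\ne0$, choose $i$ with $I_i\ne0$, and subtract the exact form $d(y^Ih_{I,i}^p/I_i)$ from $\omega_I$. This keeps $\nu(\omega_I)\ge-m$ and makes $h_{I,i}=0$. Now $d\omega_I=(\sum_jI_j\lambda_j)\wedge\omega_I$ has the same valuation as $\omega_I$. Thus $\omega'=\sum_{I\ne0}\omega_I$ satisfies $\nu(d\omega')=\nu(\omega')$, and $\nu(\omega')=-m$ by minimality. Replacing $\omega$ by $\omega'+\omega''$ gives $\nu(\omega)=\nu(d\omega)=-m$.

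Put $F_{ji}=\vartheta_jf_i-\vartheta_if_j$. We claim that there are $j\ge1$ and an arc \eqref{eq:arcs} at a good point such that
\[
 \eta:=\gamma^*\sum_iF_{ji}\lambda_i=\bigl(\beta u^{-r}+O(u^{-r+1})\bigr)\frac{du}u,
 \qquad\beta\ne0,\quad r\in\{em,em-1\}.
\]
Indeed, $\gamma^*\lambda_0=du/u$, and $\gamma^*\lambda_i=(b_iu+O(u^2))\,du/u$ for $i\ge1$. If some $F_{j0}$ has valuation $-m$, take $z$ with $(y_0^mF_{j0})(z)\ne0$; then $r=em$. Otherwise every $\gamma^*F_{j0}$ is $O(u^{-em+e})$, and some $F_{ji}$ with $i,j\ge1$ has valuation $-m$. Take $z$ with $(y_0^mF_{ji})(z)\ne0$. Since $\kappa^d$ is not a union of two hyperplanes, we can choose the $b_l$ with $b_1\ne0$ and $\sum_{l\ge1}b_l(y_0^mF_{jl})(z)\ne0$; then $r=em-1$.

For $c\in\kappa$, let $\gamma_c$ be the arc obtained from $\gamma$ by multiplying $y_j(u)$ by $1+cu^r$. As $r\ge2$, the series $y_1(u)-y_1(z)$ still has order one. Taylor expansion gives
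\[
 \gamma_c^*\omega-\gamma^*\omega
 =cu^r\eta+c\,d(u^r\gamma^*f_j)+O(u^{2r-em})\frac{du}u.
\]
Since $2r-em\ge em-2\ge1$, we obtain $\res\gamma_c^*\omega=\res\gamma^*\omega+c\beta$. For a suitable $c$ this has nonzero trace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detection} in characteristic $p$]
By de Jong's theorem \cite[Theorem~4.1]{deJong}, some finite separable extension $K'/K$ has a smooth projective model $\overline{Y'}$. Choose a smooth affine model $Y$ of $K$ whose normalization $Y'$ in $K'$ is \'etale over $Y$ and open in $\overline{Y'}$. The prime divisors in $\overline{Y'}\setminus Y'$ restrict to a finite set $\mathcal V$ of valuation rings of $K$. Each has a residue field of transcendence degree $d$, so it is the local ring of a prime divisor on some smooth model of $K$.

Choose finitely many generators of the ring $\CO(Y)$. For every prime divisor $Z\subset Y$, their residues generate the imperfect field $\kappa(Z)$, so one of these residues is not a $p$th power. For each ring in $\mathcal V$, add one element whose residue is not a $p$th power. Consider the ground fields $k_s$ for those of these elements $s$ that are not in $K^p$. By Lemma~\ref{lem:arcs} and (B2), a class $\alpha\in\Br(K)[\ell]$ that is visible over none of them lies in $\Br(Y)$, and its pullback lies in $\Br(\overline{Y'})[\ell]$.

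The group $\Br(\overline{Y'})[\ell]$ is finite. For $\ell\ne p$ it is a quotient of the finite group $H^2(\overline{Y'},\mu_\ell)$. For $\ell=p$ it is a quotient of $H^1(\overline{Y'},\Gm/p)$. This is finite by the Cartier sequence $0\to\Gm/p\to\Omega^1_{\mathrm{closed}}\to\Omega^1\to0$ and the finiteness of coherent cohomology.

It remains to see that $\Br(Y)\to\Br(Y')$ has finite kernel. Let $Y''\to Y$ be the Galois closure of $Y'\to Y$, with group $G$. The Hochschild--Serre spectral sequence gives an exact sequence
\[
 H^2(G,\CO(Y'')^\times)\longrightarrow\ker\bigl(\Br(Y)\to\Br(Y'')\bigr)
 \longrightarrow H^1(G,\Pic Y'').
\]
The unit group and the Picard group of a regular scheme of finite type over $\Z$ are finitely generated \cite[Chapter~2, \S7]{Lang}, \cite{Kahn}. So both outer groups are finite.
\end{proof}

\section{Completion of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
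If $K$ is finite, then $\Nc_n(K)$ is empty. If $K$ is global, apply Theorem~\ref{thm:uniform}.

Otherwise take the finitely many ground fields given by Proposition~\ref{prop:detection} for the primes dividing $n$. Let $\mathcal E$ be the finite set of classes of prime order dividing $n$ that are visible over none of them. For each of these ground fields $k$, let $\Phi^*_{n,k}$ be the set attached to $\Phi_n$ by Proposition~\ref{prop:transfer}. We claim that, for $\bc\in\Cc_n(K)$,
\begin{equation}\label{eq:final}
 \bc\in\Nc_n(K)\quad\Longleftrightarrow\quad
 \bigvee_k\bigl(\bc\in\Phi^*_{n,k}\bigr)\ \lor\
 \bigvee_{j=1}^n\bigl(j[A_\bc]\in\mathcal E\bigr).
\end{equation}
The right-hand side is diophantine, with fixed representatives of the classes in $\mathcal E$ as parameters.

If $j[A_\bc]\in\mathcal E$, then $A_\bc$ is nonsplit. If $\bc\in\Phi^*_{n,k}$, then for some admissible $a$ the table $\bc$ has entries in $\CO_a$, and its reduction satisfies $\Phi_n(\,\cdot\,;\bmk_a)$ in $F_a$. As $\bmk_a$ is a marking, the reduction is nonsplit by Theorem~\ref{thm:uniform}. Lemma~\ref{lem:reduction} gives $\bc\in\Nc_n(K)$.

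Conversely, let $A_\bc$ be nonsplit. Choose $1\le j\le n$ such that $\alpha=j[A_\bc]$ has prime order, and suppose that $\alpha\notin\mathcal E$. Then $\alpha$ is visible over one of our ground fields $k$. In the notation of Section~\ref{sec:specialization}, let $V\subseteq X$ be a dense open subset on which $\bc$ is regular and defines an Azumaya algebra. There are $v\notin\Sigma$ and $M\in V(k_v)$ with $\alpha(M)\ne0$.

By (B4) and the inverse function theorem, every point of some nonempty open set $\Omega\subseteq k_v^d$ lifts to a point of $V(k_v)$ at which $\alpha$ is nonzero. By Lemma~\ref{lem:points}, choose $a\in\CA\cap\Omega$ whose fibre in $X$ is the single point $P_a$. The lift of $a$ factors through $P_a$. Hence $P_a\in V$ and $\alpha(P_a)\ne0$, so $\bc(P_a)\in\Nc_n(F_a)$. Theorem~\ref{thm:uniform} and Proposition~\ref{prop:transfer}(2) give $\bc\in\Phi^*_{n,k}$. This proves \eqref{eq:final}.
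\end{proof}

\section{Applications and limitations}

\subsection{Isomorphism, period, and nonnorms}
\begin{corollary}
Let $K$ be a finitely generated field and $n\ge2$. The following sets are diophantine over $K$:
\begin{enumerate}
\item the pairs of non-isomorphic central simple algebras of degree $n$;
\item the algebras of degree $n$ and of any prescribed period;
\item the elements of $K^\times$ that are not norms from a fixed finite cyclic extension;
\item if $K$ contains a primitive $n$th root of unity, the pairs $(a,b)\in(K^\times)^2$ such that $b$ is not a norm from $K(\sqrt[n]a)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Two algebras $A,A'$ of degree $n$ are non-isomorphic exactly when $A^{\mathrm{op}}\otimes A'$ is nonsplit. The period of $A$ is $m$ exactly when $A^{\otimes m}$ splits and no smaller positive tensor power does. The conditions in (3) and (4) say that a cyclic algebra, whose table is polynomial in the given elements, is nonsplit \cite[Section~4.7]{GS}. In each case Theorem~\ref{thm:main} applies.
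\end{proof}

\subsection{Rootless and irreducible polynomials}
\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
Finite fields are trivial, and global fields are treated in \cite{Dittmann}. For any other $K$, fix a ground field. We treat rootless polynomials by induction on $n$; there are none for $n=1$.

For $h$ monic of degree $n\ge2$ over a field $F$, put $E_h=F[T]/(h)$. We use a certificate of the kind introduced in \cite[Section~8.3]{Hu}:
\[
 \Theta(h;\bmk):\qquad\exists\,\bc:\quad\Phi_n(\bc;\bmk)\ \text{ and }\
 A_\bc\otimes_FE_h\simeq M_n(E_h)\text{ as $E_h$-algebras}.
\]
Over a marked global field this fails if $h$ has a root. It holds if $h$ is irreducible: a proper finite extension of a global field splits some nonzero Brauer class \cite[Corollary~4]{FKS}, and the index of that class divides the degree of the extension.

By Proposition~\ref{prop:transfer}(1), the members of $\Theta^*$ have no root in $K$, since a root would lie in $\CO_a$ and reduce to a root in $F_a$. Conversely, a separable irreducible $h$ defines a connected finite \'etale cover of the part of $X$ over some dense open $U'\subseteq U$. Lemma~\ref{lem:points} gives $a\in\CA$ with connected fibre in this cover. Then the fibre in $X$ is $P_a$, and the specialization of $h$ at $P_a$ is irreducible over $F_a$. So $h\in\Theta^*$ by Proposition~\ref{prop:transfer}(2).

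Any other rootless polynomial has one of three forms. It is a product of two rootless polynomials of smaller degree; or, in characteristic $p$, it is $h_0(T^p)$ with $h_0$ rootless; or it is $T^p-b$ with $b\notin K^p$. All polynomials of these forms are rootless. The first two conditions are diophantine by induction, and the third is diophantine because $K$ has a finite basis over $K^p$ containing $1$.

For irreducibility, let $1\le r<n$. The monic factors of $h$ of degree $r$ are the $K$-points of its factorization algebra. This is a commutative algebra of dimension $\binom nr$ whose table is polynomial in the coefficients of $h$. A finite commutative $K$-algebra has no $K$-point exactly when one of its elements has a rootless characteristic polynomial. Indeed, a $K$-point gives a root; if there is none, take an element whose image in each residue field lies outside $K$. The second assertion therefore follows from the first.
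\end{proof}

\subsection{The need for finite generation}
\begin{proposition}\label{prop:sharp}
Let $k$ be a prime field and $K=k(t_1,t_2,\ldots)$ a rational function field in infinitely many variables. For no $n\ge2$ is $\Nc_n(K)$ diophantine over $K$.
\end{proposition}
\begin{proof}
Let $\chi$ be a character of order $n$ of the absolute Galois group of $k$. The coefficients of a diophantine definition would omit some variable $t_r$. The endomorphism of $K$ that sends $t_r$ to $t_r^n$ and fixes the other variables would then map $\Nc_n(K)$ into itself. But it sends the table of the nonsplit cyclic algebra $(\chi,t_r)$ to that of the split algebra $(\chi,t_r^n)$.
\end{proof}

\begin{remark}
Our results concern the period and not the index. Over global fields the two agree, which gives Hu's application to generalized Severi--Brauer varieties. Over a general finitely generated field, Theorem~\ref{thm:main} covers the absence of rational points on ordinary Severi--Brauer varieties. We do not know whether the division algebras of a given composite degree form a diophantine set.
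\end{remark}

\end{document}
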